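# Decay Channels and Instability Windows of Multiply Quantized Vortices in Trapped Bose Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a vortex of charge κ ≥ 2 in a repulsive, harmonically trapped two-dimensional condensate. Early computations suggested that it has κ − 1 decay channels, each alternating between stability and instability as the interaction grows. We prove that a further channel opens for every κ ≥ 3. For large κ, the highest channel that is unstable at any coupling has relative angular momentum 2κ − (e₀ + o(1))(κ/2)^{1/3}, where e₀ is an eigenvalue determined by the second Painlevé equation. We also prove the alternation in the high channels of a giant vortex. In a range of couplings that grows with κ, the unstable windows are exponentially narrow and sit at integer chemical potentials, and every integer above a threshold carries one.

## I. Introduction

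A multiply quantized vortex can break up without dissipation if a mode of negative energy resonates with one of positive energy. Pu, Law, Eberly and Bigelow [1] studied this numerically in a two-dimensional harmonic trap. They labeled a channel by the angular momenta κ ± j of the two atoms that leave the condensate. They reported complex frequencies for j = 2, …, κ, occurring in a quasi-periodic sequence of windows of the coupling.

Kollár and Pego [2] confirmed the windows numerically for κ = 2 and 3. Their analysis, following Ref. [3], confines instability to 0 < j < 2κ. The limit of vanishing coupling is treated in Refs. [4,5]. Lundh and Nilsen [6] estimated the positions of the windows for κ = 2, and giant vortices were computed in Ref. [7]. The connection with superradiance was developed by numerical and WKB methods in Refs. [8,9].

For the untrapped Ginzburg–Landau vortex, negative energy is confined to 2 ≤ j ≤ 2κ − 2 [10,11]. Del Pino, Liu, Musso, Wei and Yang [11] recently determined the negative channels for κ = 2 and 3, and Rens [12] treated 4 ≤ κ ≤ 8 with computer assistance. Negative energy does not by itself imply a complex frequency, however. To our knowledge, the highest decay channel of a trapped vortex has not been determined, and no sequence of windows has been proved to exist.

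Here we obtain both results for large κ, and we show that the count κ − 1 fails from κ = 3 on. All arguments are analytic. Section II sets up the model and two lemmas. Section III states and proves the results, and Section IV discusses their scope.

## II. Physical Model

We measure lengths in $(\hbar/m\omega_0)^{1/2}$ and energies in $\hbar\omega_0/2$, where $\omega_0$ is the trap frequency. Absorbing the coupling into the amplitude, we have

$$i\partial_t\psi=(-\Delta+r^2+|\psi|^2)\psi .$$

A vortex of charge κ ≥ 2 is a solution $\psi=e^{-i\lambda t+i\kappa\theta}f(r)$ with $f>0$ and

$$(H_\kappa+\rho-\lambda)f=0,\qquad \rho=f^2,\qquad H_m=-\partial_r^2-r^{-1}\partial_r+m^2r^{-2}+r^2 . \tag{1}$$

The operator $H_m$ acts in $L^2(r\,dr)$ and has eigenvalues $2|m|+2+4n$. The chemical potential in units of $\hbar\omega_0$ is $\mu=\lambda/2$. We put

$$\delta=\lambda-2\kappa-2=2(\mu-\kappa-1).$$

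For each δ > 0 there is a unique such $f$ of finite energy, and it depends continuously on λ. It behaves like $r^\kappa$ at the origin and is $O(r^{\mu-1}e^{-r^2/2})$ at infinity; see Refs. [2,13]. The interaction strength of Ref. [1] is proportional to $\int\rho\,r\,dr$ and increases with δ. Evaluating Eq. (1) at the maximum of $f$ gives $\rho\le\lambda-2\kappa=\delta+2$.

In channel j ≥ 0, the Bogoliubov equations for $w=(u,v)$ are $\mathcal L(\omega)w=0$, where

$$\mathcal L(\omega)=\mathcal L_0(\omega)+W,\qquad 
\mathcal L_0(\omega)=\begin{pmatrix}H_{\kappa+j}-\lambda-\omega&0\\0&H_{\kappa-j}-\lambda+\omega\end{pmatrix},\qquad 
W=\rho\begin{pmatrix}2&-1\\-1&2\end{pmatrix}.$$

Note that $0\le W\le3\rho$. The frequencies ω form a discrete set. We call the channel *stable* if they are all real. We call it a *decay channel* if it is unstable for some δ > 0.

Let $\sigma=\mathrm{diag}(1,-1)$. If $w$ and $w'$ are modes with frequencies ω and ω′, and $\omega_1$ is real, then

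$$\langle w',\mathcal L(\omega_1)w\rangle=(\omega-\omega_1)\langle w',\sigma w\rangle,\qquad \langle w',\sigma w\rangle=0\ \text{ unless }\ \omega=\overline{\omega'} . \tag{2}$$

For j ≤ 2κ, put $d=\min(j,2\kappa-j)$, $m_+=\kappa+j$ and $m_-=|\kappa-j|=\kappa-d$. The eigenvalues of $\mathcal L_0(\omega)$ are $a_n-\omega$ and $\omega-b_n$, with free frequencies

$$a_n=2j-\delta+4n,\qquad b_n=2d+\delta-4n,\qquad n\ge0. \tag{3}$$

We often use the variable $\tau=\ln r$, with a dot for $d/d\tau$, and the notation

$$s=r^2,\qquad q=s\rho,\qquad \Phi=\kappa^2-\lambda s+s^2,\qquad x=\dot f/f .$$

Then $\ddot f=(\Phi+q)f$ and $\dot x=\Phi+q-x^2$. Since $f>0$, the form $\mathfrak h[g]=\int[\dot g^2+(\Phi+q)g^2]\,d\tau$ is nonnegative. For real ω the quadratic form of $\mathcal L(\omega)$ is

$$Q_\omega[u,v]=\mathfrak h[u]+\mathfrak h[v]+\int\big[(S-\omega s)u^2+(\omega s-D)v^2+q(u-v)^2\big]d\tau, \tag{4}$$

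where $S=j(2\kappa+j)$ and $D=j(2\kappa-j)$.

**Lemma 1.**

(a) If $\mathcal L(\omega_1)\ge0$ for some real $\omega_1$, the channel is stable. This holds in particular when κ < j ≤ 2κ and δ ≤ 2(j − κ).

(b) Let κ < j ≤ 2κ. If at some λ the form $Q_\omega$ takes a negative value for every real ω, then j is a decay channel.

*Proof.* (a) By Eq. (2), a mode with nonreal ω has $\langle w,\mathcal L(\omega_1)w\rangle=0$. Positivity then gives $\mathcal L(\omega_1)w=0$, which forces $\omega=\omega_1$, a contradiction. If δ ≤ 2(j − κ), then $b_0\le a_0$ and we take $\omega_1=a_0$.

(b) Let $\Lambda(\omega,\lambda)$ be the lowest eigenvalue of $\mathcal L(\omega)$ for real ω. It is simple, by the Perron–Frobenius argument, because the off-diagonal entry −ρ is negative. It tends to −∞ as |ω| → ∞. The function $\alpha(\lambda)=\max_\omega\Lambda$ is continuous. It is nonnegative for small δ and negative at the given λ. Hence there is a $\lambda_*$ with $\alpha(\lambda_*)=0$ and α < 0 just above $\lambda_*$.

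Choose $\omega_*$ with $\Lambda(\omega_*,\lambda_*)=0$. Near this point Λ extends to a jointly continuous function that is analytic in ω [14]. It does not vanish identically in ω, since the frequencies are discrete. By Hurwitz's theorem, $\Lambda(\cdot,\lambda)$ has a zero near $\omega_*$ for λ slightly above $\lambda_*$. That zero is not real, because α(λ) < 0. ∎

**Lemma 2.**

(a) Let 0 < ℓ ≤ 1, and take extrema over $|\tau-\tau_0|\le\ell$. With $M=\max(-\Phi)_+^{1/2}$,

$$e^{-2\ell}\Big[\min(-\Phi)-\frac{\pi^2}{4\ell^2}\Big]\le q(\tau_0)\le e^{2\ell}\Big[M+\frac3\ell\Big]^2 .$$

(b) Wherever $(s-\kappa)^2\ge3(1+\delta)s$, the function $x$ has the sign of κ − s and $|x|\ge\frac34|s-\kappa|$.

*Proof.* (a) Put $t=\tau-\tau_0$ and $g=e^{\tau_0}f$. Then $\ddot g/g=\Phi+e^{2t}g^2$, and $g^2=q$ at $t=0$. If the claimed lower bound is $A^2>0$, then $A\cos(\pi t/2\ell)$ is a subsolution. The function $e^\ell[M+3\ell/(\ell^2-t^2)]$ is a supersolution, because $z=3\ell/(\ell^2-t^2)$ obeys $\ddot z\le z^3$. If the ratio of the subsolution to $g$, or of $g$ to the supersolution, exceeded 1, it would have an interior maximum. This is impossible because $\Phi+e^{2t}g^2$ increases strictly with $g$.

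(b) Put $z=\frac34(\kappa-s)$. At a point of the stated region where $x=z$,

$$\dot x-\dot z=\tfrac7{16}(\kappa-s)^2-(\delta+\tfrac12-\rho)s>0 .$$

So $x$ can cross $z$ only upward. In the inner part of the region $x>z$, because $x\to\kappa$ as $s\to0$. In the outer part, $x>z$ at one point would persist and give $f\ge ce^{-3s/8}$, contradicting the decay of $f$. ∎

## III. Results and Interpretation

Hastings and McLeod [15] proved that $\nu''=(\nu^2-\xi)\nu$ has exactly one solution with $\nu\to0$ as $\xi\to-\infty$ and $\nu\sim\sqrt\xi$ as $\xi\to+\infty$. This solution is positive. Define

$$e_0=\text{lowest eigenvalue of }-\frac{d^2}{d\xi^2}-\xi+2\nu^2\ \text{ on }L^2(\mathbb R).$$

Since ν is a positive null solution of $-d^2/d\xi^2-\xi+\nu^2$, we have $e_0>0$.

**Theorem 1 (channels).**

(i) For every κ ≥ 2, the channels j = 0, j = 1 and j ≥ 2κ − 1 are stable at all couplings.

(ii) For every κ ≥ 3, j = κ + 1 is a decay channel.

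(iii) There is a constant $C_1$ such that, for every η > 0 and all sufficiently large κ, each j with
$$C_1\sqrt\kappa\le j\le2\kappa-(e_0+\eta)(\kappa/2)^{1/3}$$
is a decay channel, while each $j\ge2\kappa-(e_0-\eta)(\kappa/2)^{1/3}$ is stable at all couplings.

Thus the doubly quantized vortex can decay only through j = 2. The triply quantized vortex has exactly one channel besides the two found in Ref. [1], namely j = 4, with angular momenta (−1, 7). A giant vortex has $2\kappa-O(\sqrt\kappa)$ decay channels.

**Theorem 2 (windows).** There are absolute constants $C_0,c_0>0$ with the following property. Put

$$\varepsilon=e^{-c_0j^2/\kappa},\qquad \delta_j=C_0^{-1}\min(j^2/\kappa,\kappa)-1 .$$

(a) For $0<\delta\le\delta_j$, channel j is stable unless $|\delta-2k|<\varepsilon$ for an integer $k\ge\max(0,j-\kappa)$.

(b) For every integer $k\ge\max(1,j-\kappa)$ with $2k+1\le\delta_j$, channel j is unstable on a nonempty open subinterval of $|\delta-2k|<\varepsilon$.

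The value δ = 2k corresponds to μ = κ + 1 + k. The windows therefore recur with period one in μ, at the same positions in all these channels. The channel j = κ, for example, changes stability a number of times at least proportional to κ.

Below, $C$ and $c$ denote positive constants.

***Channels that never open*** — For j = 0, Eq. (4) gives $Q_0\ge0$. For j = 1 we use the center-of-mass mode. Applying the oscillator raising and lowering operators to Eq. (1) shows that

$$(u,v)=\frac fr\,(\kappa+s-x,\ \kappa+s+x) \tag{5}$$

solves $\mathcal L(2)w=0$. We claim that both components are positive.

Near the origin $x=\kappa-\lambda s/(2\kappa+2)+O(s^2)<\kappa+s$. At a first contact with κ + s we would have $\dot x=s(\rho-\lambda-2\kappa)<0$, which is impossible. Next, $X=\kappa+s+x$ obeys

$$\dot X=X(2\kappa+2s-X)-s(\lambda+2\kappa-2-\rho).$$

If $X\le0$ somewhere, then $\dot X<-X^2$ from there on. So $X$ diverges at a finite τ, contradicting $f>0$.

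A positive null vector is the ground state, so $\mathcal L(2)\ge0$ for j = 1. For j ≥ 2κ − 1, both centrifugal terms are at least as large as for j = 1, so again $\mathcal L(2)\ge0$. This is the trapped analog of the comparison in Refs. [10,11]. Lemma 1(a) now proves Theorem 1(i).

***A mode outside the cloud*** — We shall need the following fact twice. For λ ≥ κ² and j ≤ 2κ,

$$Q_\omega\ \text{takes a negative value whenever }\omega\ge C\sqrt\lambda . \tag{6}$$

Let $\ell=\lambda^{-1/2}$, and let $\tau_\lambda$ be the point where $s=\lambda$. Take $v=0$ and let $u$ be a sine arch on $[\tau_\lambda+\ell,\tau_\lambda+2\ell]$. Since Φ > 0 for s ≥ λ, Lemma 2(a) gives $q\le C\lambda$ on this interval. There we also have $\Phi\le C\lambda^{3/2}$ and $S\le8\lambda$. Hence $Q_\omega\le(C\lambda^{3/2}-\omega\lambda)\int u^2d\tau$ for ω > 0, which proves (6).

***The channel j = κ + 1*** — Fix κ ≥ 3 and let λ → ∞. The functions $\lambda^{-1/2}f(r/\sqrt\lambda)$ are bounded by 1. By Lemma 2(a), every local limit tends to 1 at infinity. They therefore converge locally to the unique Ginzburg–Landau profile $F$, which is increasing [16]. In this step only, $r,s,q,x$ refer to the limit problem:

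$$\dot x=\kappa^2-x^2-s+q,\qquad q=sF^2,\qquad x=\dot F/F>0 .$$

We seek a pair with $|u|\le|v|$ on which the limiting form $Q_0$ is negative. For κ = 3, negativity of this form is proved in Ref. [11]. The following argument covers all κ ≥ 3.

Put $a=\kappa-\frac12$ and $I=\int F^2r^{-2a}d\tau$. Let ⟨·⟩ denote the average with weight $F^2r^{-2a}d\tau/I$. Since 1 < a < κ, all integrals below converge and all boundary terms vanish. Integration by parts gives $\langle\dot g\rangle=-2\langle(x-a)g\rangle$. Taking $g=1$ gives $\langle x\rangle=a$. With $Z=\langle x^2\rangle-a^2$, taking $g=x$ gives

$$\langle s-q\rangle=\kappa^2-a^2+Z .$$

The τ-derivative of $F^2(x^2-\kappa^2+s-q/2)$ is $F^2(2s-q)$. Integrating this identity against $r^{-2a}$ gives

$$(a-1)\langle2s-q\rangle=2a(\kappa^2-a^2-Z).$$

Eliminating ⟨s⟩, we obtain

$$(a-1)\langle q\rangle=2(\kappa^2-a^2)-2(2a-1)Z .$$

Suppose first that Z ≥ 3/8, and take $(u,v)=(0,Fr^{-a})$. Here $D=\kappa^2-1$ and $\mathfrak h[v]=a^2I$, so

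$$\frac{Q_0}I=a^2-\kappa^2+1+\langle q\rangle\le-\Big(\kappa-\frac54\Big)+\frac{\kappa/2+1}{\kappa-3/2}<0 .$$

Suppose instead that Z ≤ 3/8. The translation mode $T=(F/r)(\kappa-x,\kappa+x)$ is a null solution for j = 1 and ω = 0. Take $(u,v)=r^{1-a}T$. Only the derivative of $r^{1-a}$ and the change of centrifugal terms contribute to $Q_0$, so

$$\frac{Q_0}{2I}=\big[(a-1)^2+\kappa^2+2\kappa\big](\kappa^2+a^2+Z)-4\kappa^3a\le(2\kappa^2-\kappa)\Big(\frac{23}8-\kappa\Big)+\frac{45}{32}<0 .$$

In either case $|u|\le|v|$. Cut the pair off to a compact τ-interval and undo the scaling. For large λ this makes $Q_\omega$ negative for all ω ≤ cλ. Together with (6), every real ω is covered. Lemma 1(b) proves Theorem 1(ii).

***The last channel*** — The highest negative-energy modes live at the edge of the vortex hole. As at the outer surface of a condensate [17], the profile there is governed by the Painlevé equation.

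Suppose κ → ∞ and λ/κ → ∞. Let $s_-<s_+$ be the zeros of Φ, so that $s_-s_+=\kappa^2$ and $s_-/s_+\to0$. Put

$$\beta=(2\kappa^2)^{1/3},\qquad s=s_-e^{2\xi/\beta}.$$

Then $\Phi/\beta^2\to-\xi$ locally uniformly. The function $\tilde\nu=\sqrt{s_-}\,f/\beta$ obeys $\tilde\nu''=(\Phi/\beta^2+e^{2\xi/\beta}\tilde\nu^2)\tilde\nu$. Lemma 2(a) with ℓ = 1/β gives local compactness. It also shows that every limit satisfies

$$\xi-1-\pi^2/4\le\nu^2\le\big[(\xi+1)_+^{1/2}+3\big]^2 .$$

Such a limit is asymptotic to $\sqrt\xi$ at +∞. For ξ < 0 it is bounded and obeys $\nu''\ge|\xi|\nu$, so it vanishes at −∞. It is therefore the Hastings–McLeod solution, and

$$q/\beta^2\to\nu^2\quad\text{locally uniformly in }\xi . \tag{7}$$

For κ < j ≤ 2κ we have $D=d(2\kappa-d)$ with $d=2\kappa-j$. Also $\beta^2=2\kappa(\kappa/2)^{1/3}$. After a change of η, it suffices for these j to prove decay when $D\ge(e_0+\eta)\beta^2$ and stability when $D\le(e_0-\eta)\beta^2$.

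*Decay.* Take λ = κ², so that $s_-\to1$. Let $u=0$, and let $v$ be a fixed compactly supported function of ξ whose Rayleigh quotient for $-d^2/d\xi^2-\xi+2\nu^2$ is below $e_0+\eta/4$. By (7), for large κ,

$$Q_\omega[0,v]\le\Big(-\frac\eta2\beta^2+2\max(\omega,0)\Big)\int v^2d\tau .$$

This is negative for $\omega\le c\eta\kappa^{4/3}$, while (6) covers ω ≥ Cκ. Lemma 1(b) applies.

*Stability.* Now $S\ge4\kappa^2$. Choose $\omega=2\kappa^2/\lambda$. Since $\mathfrak h\ge0$ and $\mathfrak h\ge\Phi$, we have $\mathfrak h\ge\vartheta\Phi$ as forms for all 0 ≤ ϑ ≤ 1. The choice $\vartheta=4\kappa^2/\lambda^2$ gives

$$\mathfrak h+4\kappa^2-2\omega s\ge\vartheta(s-\lambda)^2\ge0,\qquad\text{hence}\qquad\mathfrak h+S-\omega s\ge2\kappa^2 .$$

As in Ref. [11], we minimize pointwise over $u$ in Eq. (4). It then suffices to show

$$\mathfrak h+\tilde q+\omega s\ge D,\qquad\tilde q=\frac{2\kappa^2q}{2\kappa^2+q}. \tag{8}$$

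If $D\lambda^2\le2\kappa^4$, this follows from $\mathfrak h\ge(D/\kappa^2)\Phi\ge D-\omega s$.

Otherwise $\lambda/\kappa\ge c\kappa^{1/3}$, so (7) holds uniformly in λ. Fix a large $L$. For large κ we have four estimates.

- For ξ ≤ −L, $\Phi\ge L\beta^2/2$, since Φ decreases for s < λ/2.
- For |ξ| ≤ 2L, $(\Phi+q+\tilde q)/\beta^2\to-\xi+2\nu^2$ uniformly.
- For ξ ≥ L and s ≤ λ/4, Lemma 2(a) with ℓ = 1/β gives $q\ge L\beta^2/2$. Hence $\tilde q\ge L\beta^2/4$.
- For s ≥ λ/4, $\omega s\ge\kappa^2/2\ge L\beta^2$.

Take a partition of unity $\chi_1^2+\chi_2^2+\chi_3^2=1$ subordinate to ξ ≤ −L, |ξ| ≤ 2L and ξ ≥ L, with $|d\chi_i/d\xi|\le C/L$. Use $\mathfrak h\ge\Phi$ on the first piece, the definition of $e_0$ on the second, and $\mathfrak h\ge0$ on the third. The IMS localization formula gives

$$\mathfrak h+\tilde q+\omega s\ge\beta^2\big[\min(L/4,\ e_0-o(1))-C/L^2\big].$$

For $L$ and then κ large, this proves (8), and Lemma 1(a) gives stability.

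The channels j > 2κ are covered by part (i). The channels $2\sqrt{C_0\kappa}\le j\le\kappa$ are covered by Theorem 2(b) with k = 1, whose proof below does not use part (iii). This proves Theorem 1(iii).

***Resonant pairs*** — Ref. [1] interprets the windows as parametric resonances, in a picture restricted to weak interaction. For a giant vortex that picture can be justified at large δ too. The condensate is a ring of radius $\sqrt\kappa$, and the two scattered atoms occupy rings on opposite sides of it. They barely feel the interaction, so their frequencies are close to those in Eq. (3). With $k_0=\max(0,j-\kappa)$,

$$a_n-b_{n'}=2(2k-\delta),\qquad k=k_0+n+n' . \tag{9}$$

This is the origin of the integers in Theorem 2.

We now prove that theorem. If j > 3κ/2, then δ < 2(j − κ). The channel is stable by Lemma 1(a) or Theorem 1(i), and part (b) is empty. We may thus assume j ≤ 3κ/2, so that

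$$d\ge j/3,\qquad d^2/\kappa\ge C_0(1+\delta)/9 .$$

We take $c_0=1/2000$ and choose $C_0$ large.

Let Π project onto the eigenvectors of $\mathcal L_0$, in both components, with $4n\le2\delta+2$. We first show that

$$\|W\Pi\|\le\varepsilon/10 . \tag{10}$$

Since $|s-\kappa|/r\ge|r-\sqrt\kappa|$, integration of Lemma 2(b) gives

$$\rho\le(\delta+2)\exp\big\{-\tfrac34\big[(r-\sqrt\kappa)^2-3-3\delta\big]\big\}.$$

Let φ be a normalized eigenfunction of $H_m$, $m=m_\pm$, with eigenvalue $2m+E$, where $E\le2\delta+4$. Put $t=r-\sqrt m$. Since $m^2/r^2+r^2-2m\ge t^2$, multiplying the eigenvalue equation by $e^{t^2/2}\varphi$ gives the Agmon estimate

$$\int e^{t^2/2}\big(\tfrac34t^2-E\big)\varphi^2\,r\,dr\le0 .$$

Splitting the integral at $t^2=2E$ gives $\int e^{t^2/2}\varphi^2\,r\,dr\le3e^E$.

Both radii $\sqrt{m_\pm}$ lie at distance at least $2\ell$ from $\sqrt\kappa$, where $\ell=d/(6\sqrt\kappa)$. Use the bound on ρ where $|r-\sqrt\kappa|\ge\ell$, and the bound on φ elsewhere. This gives $\|\rho\varphi\|\le e^{C(1+\delta)-\ell^2/4}$. The rank of Π is O(1 + δ), and $\ell^2/4\ge j^2/(1296\kappa)$. So (10) holds for large $C_0$.

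***Between the windows*** — Suppose $|\delta-2k|\ge\varepsilon$ for all integers $k\ge k_0$. By Eq. (9), $|a_n-b_{n'}|\ge2\varepsilon$ for all $n,n'$. If $a_0>b_0$, Lemma 1(a) applies. Otherwise we count modes by Krein signature, as in Refs. [2,4].

Let $\omega\in[a_0-\varepsilon,b_0+\varepsilon]$ lie at distance at least ε from all free frequencies. The negative spectral subspace of $\mathcal L_0(\omega)$ lies in the range of Π. By (10), $\mathcal L(\omega)$ is negative on it. Since W ≥ 0, $\mathcal L(\omega)$ is at least ε on its orthogonal complement. Thus $\mathcal L(\omega)$ is invertible and has as many negative eigenvalues as $\mathcal L_0(\omega)$.

At $\omega_1=a_0-\varepsilon$, this number is the number $p$ of frequencies $b_n>\omega_1$. For each of them, the interval $(b_n-\varepsilon,b_n+\varepsilon)$ lies to the right of $\omega_1$, and the count drops by one across it. So an analytic eigenvalue branch of $\mathcal L(\omega)$ passes from negative to positive values there [14]. It has a zero with nonnegative slope, and that slope is $-\langle w,\sigma w\rangle$.

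We obtain $p$ modes with distinct real frequencies above $\omega_1$ and with $\langle w,\sigma w\rangle\le0$. If there were also a mode with nonreal frequency, Eq. (2) would make $\mathcal L(\omega_1)$ nonpositive on a space of dimension p + 1. This is impossible, which proves Theorem 2(a).

***Inside a window*** — Let $|\delta-2k|\le\varepsilon$, and put

$$\omega_c=2j-2k,\qquad a=a_0=\omega_c+(2k-\delta),\qquad b=b_{k-k_0}=\omega_c-(2k-\delta).$$

Let $P\le\Pi$ project onto the two corresponding free modes. Let $\mathcal L_\perp$ be the compression of $\mathcal L$ to their orthogonal complement. All other free frequencies are at least 4 − ε away from $\omega_c$. By (10), W ≥ 0 and the min–max principle, $\mathcal L_\perp(\omega_c)$ has no spectrum in (−3, 3). Hence $\|\mathcal L_\perp(\omega)^{-1}\|\le1$ for complex ω with $|\omega-\omega_c|\le2$.

In this disk, the kernel of $\mathcal L(\omega)$ has the same dimension as that of the 2 × 2 Schur complement

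$$B(\omega)=\begin{pmatrix}a-\omega&0\\0&\omega-b\end{pmatrix}+R(\omega),\qquad R=PWP-PWP^\perp\mathcal L_\perp^{-1}P^\perp WP .$$

The matrix $R$ is analytic in ω, continuous in δ, and real symmetric for real ω. It obeys $\|R\|\le\varepsilon/9$ and $\|\partial_\omega R\|\le\varepsilon^2$.

On $[\omega_c-1,\omega_c+1]$, the entry $B_{11}$ therefore decreases through a single zero within ε/9 of $a$. The entry $B_{22}$ increases through a single zero within ε/9 of $b$. These zeros exchange order as δ runs from 2k − ε to 2k + ε. At some intermediate δ they coincide, say at $\omega_*$.

At this δ, $\det B=B_{11}B_{22}-B_{12}^2$ is negative at all points of the interval other than $\omega_*$. If $B_{12}(\omega_*)\ne0$, it is negative at $\omega_*$ too. By Rouché's theorem, $\det B$ has two zeros in $|\omega-\omega_c|<1$. They are then nonreal, and they stay so for nearby δ.

It remains to exclude $B_{12}(\omega_*)=0$, which would make the kernel of $\mathcal L(\omega_*)$ two-dimensional. The coupling $B_{12}$ is exponentially small, and our estimates give no lower bound on it. We use a sign argument instead.

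***The coupling does not vanish*** — At $\omega=\omega_*$ the Bogoliubov equations read

$$\ddot u=p_+u-qv,\qquad\ddot v=p_-v-qu,\qquad p_\pm=(s-m_\pm)^2-2s+s\,c_\pm ,$$

where $c_+=a_0-\omega_*+2\rho$ and $c_-=\omega_*-b_0+2\rho$. With $K=2\delta+5$, we have

$$|c_\pm|\le K,\qquad p_\pm\ge(s-m_\pm)^2-Ks .$$

For large $C_0$ it follows that $p_+>0$ for $s\le\kappa+j/2$, and $p_->0$ for $s\ge\kappa-d/2$. It also follows that

$$(s-\kappa)^2>48Ks\quad\text{and}\quad|s-\kappa|\ge8\qquad\text{whenever }|s-\kappa|\ge d/2 . \tag{11}$$

Start a solution at a very negative $\tau_0$ with $u=v=\dot v=0$ and $\dot u=1$. Put $y=-v$ and $G=qu$, so that

$$\ddot u=p_+u+qy,\qquad\ddot y=p_-y+G .$$

We claim that $u$ and $y$ are positive, increasing and convex up to s = κ. As long as $y>0$, this holds for $u$, since $p_+>0$.

Consider first $s\le\kappa-d/2$, where $p_-$ may be negative. Let $\chi=r^{m_-}e^{-s/2}$ and $\gamma=|s-\kappa|/4$. Here $|\dot\chi/\chi|=|m_--s|\le|s-\kappa|$. By Lemma 2(b),

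$$\dot G/G\ge\dot q/q=2+2x\ge\tfrac32|s-\kappa| .$$

Thus both $\chi G$ and $G/\chi$ have logarithmic derivative at least γ.

Just after $\tau_0$ we have

$$0<y<\frac G{2Ks}. \tag{12}$$

While (12) holds,

$$\frac d{d\tau}\Big[\chi^2\frac d{d\tau}\frac y\chi\Big]=\chi\,(G+s\,c_-y)\le\tfrac32\chi G .$$

Since γ decreases along the integration, two integrations give $y\le3G/(2\gamma^2)$. By (11), this is strictly below the upper bound in (12). Moreover $\ddot y\ge G-Ksy>0$. So (12) persists, and the claim holds up to $s=\kappa-d/2$. From there to s = κ both $p_\pm$ are positive, and the claim follows directly from the equations.

Normalize the Cauchy data at s = κ and let $\tau_0\to-\infty$ along a subsequence. We obtain a nonzero solution $w_{\rm in}=(u_1,-v_1)$ with $u_1,v_1$ nonnegative, nondecreasing and convex for s ≤ κ.

The same construction works inward from τ = +∞ with the components exchanged. Now $y=-u$, $G=qv$ and $\chi=r^{m_+}e^{-s/2}$, and (12) is used on $s\ge\kappa+j/2$. There $|m_+-s|\le s-\kappa$. The inward logarithmic derivative of $G$ is at least $\frac32(s-\kappa)-2$, so by (11) the same γ serves. We obtain a nonzero solution $w_{\rm out}=(-u_2,v_2)$ with $u_2,v_2$ nonnegative, nonincreasing and convex for s ≥ κ.

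Since q > 0, neither $u_1$ nor $u_2$ vanishes identically on its half-line. Hence $\dot u_1>0$ and $u_2>0$ at s = κ. The Wronskian $[w,w']=w\cdot\dot w'-\dot w\cdot w'$ of two solutions is constant. Evaluating it at s = κ gives

$$[w_{\rm in},w_{\rm out}]=\dot u_1u_2-u_1\dot u_2+\dot v_1v_2-v_1\dot v_2>0 . \tag{13}$$

Elements of the kernel are bounded, and their τ-derivatives tend to zero at both ends. The same is true of $w_{\rm in}$ at −∞ and of $w_{\rm out}$ at +∞. So each kernel element has zero Wronskian with $w_{\rm in}$, with $w_{\rm out}$, and with every kernel element.

The Wronskian is a nondegenerate antisymmetric form on the four-dimensional solution space. A two-dimensional kernel would therefore equal its own annihilator and contain both $w_{\rm in}$ and $w_{\rm out}$. This contradicts (13) and proves Theorem 2(b). ∎

## IV. Summary and Discussion

The rule that a vortex of charge κ has only the decay channels j = 2, …, κ is correct for κ = 2 and incomplete for every larger charge. For large κ, the general bound j < 2κ [2,3] is replaced by the asymptotically sharp cutoff $2\kappa-e_0(\kappa/2)^{1/3}$. In particular, the range j ≤ 2κ − 2 is not exhausted by a giant vortex at any coupling.

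Theorem 2 proves the alternation observed in Ref. [1] for the high channels of giant vortices, and it fixes the period and position of the windows. It has a direct consequence for perturbations with $n$-fold rotational symmetry, which involve only multiples of $n$. Let $n\le\kappa$ and $\delta\le\delta_n$. The vortex is then spectrally stable against all such perturbations whenever μ is farther than $e^{-c_0n^2/\kappa}$ from the integers. Near each integer μ = κ + 1 + k with $3\le2k+1\le\delta_n$, it has an unstable window. Within this symmetry class, varying the interaction switches the instability on and off arbitrarily many times as $n^2/\kappa$ grows.

These results have limits. They concern the linearized spectrum, and the constants $C_0$ and $C_1$ have not been made explicit. The channels $2\le j<C_1\sqrt\kappa$ lie outside Theorems 1(iii) and 2, so we do not obtain a giant vortex that is stable against all perturbations. The stable windows of the vortices with κ = 2 and 3 still rest on computation [1,2].
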